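\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\title{The value distribution of the Talbot fractal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The solution of the periodic Schr\"odinger equation with a step function as initial datum takes finitely many values at rational times and is a fractal function at typical irrational times. We prove that this fractal function has a local time: its real part, its imaginary part, and its intensity have absolutely continuous value distributions. This holds for all discontinuous piecewise smooth data with jumps at rational points, at almost every time and at every badly approximable time. We show that the level set through almost every point has Hausdorff dimension $1/2$, and we extend both results to the cubic nonlinear Schr\"odinger equation. For a residual set of times, the value distribution is singular.
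\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $g$ be a function on $\T:=\R/\Z$, write $\ee(x):=e^{2\pi ix}$, and set
\[ u(x)=u(t,x):=\sum_{n\in\Z}\widehat g(n)\,\ee(nx-n^2t), \]
so that $2\pi iu_t+u_{xx}=0$. This function describes a quantum particle on a circle, and also the light at distance $t$ behind a periodic grating. Berry and Klein \cite{BK,Be} observed that if $g$ is a step function, then $u$ is a step function for rational $t$, while for typical irrational $t$ it resembles a Brownian path. Following work of Oskolkov \cite{O} and of Kapitanski and Rodnianski \cite{KR}, this picture was confirmed in the following sense by Rodnianski \cite{R} and by Chousionis, Erdo\u{g}an, and Tzirakis \cite{CET}.

\begin{theoremA}
Let $g$ be a nonconstant step function with jumps at rational points. For almost every $t$, the function $u$ is continuous, and the graphs of $\re u$, $\im u$, and $|u|^2$ have upper Minkowski dimension $3/2$.
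\end{theoremA}

The upper Minkowski dimension has been studied in many further cases; see \cite{ET} for the cubic equation, \cite{ES} for other dispersion relations, \cite{A} for the intensity with general data of bounded variation, and \cite{C} for the Benjamin--Ono equation.

Such results measure how much $u$ oscillates. They do not tell us where its values fall. The \emph{value distribution} of $F\colon\T\to\R$ is the measure $E\mapsto|\{x:F(x)\in E\}|$; for $F=|u|^2$ it is the histogram of the light intensity. When it is absolutely continuous, its density is called the occupation density, or local time, of $F$. Brownian paths have local times, and so do many other random functions \cite{Bm}. Geman and Horowitz \cite{GH} raised the problem of deciding which individual Fourier series have them. Roughness alone is not enough: the value distribution of Takagi's function is singular \cite{Bu}, and both alternatives occur among self-affine functions \cite{Bt}. Here we solve this problem for the functions of Theorem~A.

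We assume throughout that
\begin{equation}\label{eq:data}
\text{$g$ is piecewise $C^2$, has at least one jump, and jumps only at rational points.}
\end{equation}
This covers the Ronchi grating of \cite{BK} and, by odd reflection, the uniform state in an interval of \cite{Be}. In Section~\ref{sec:def} we define the class of \emph{tame} numbers. It contains almost every real number and every badly approximable number, for instance the golden mean. We let $\Phi\colon\C\to\R$ be any $C^2$ function with at most finitely many critical points, such as $\re z$, $\im z$, or $|z|^2$.

\begin{theorem}[Existence of local times]\label{thm:density}
If $t$ is tame, then the value distribution of $\Phi\circ u$ is absolutely continuous. If $\Phi$ has no critical points, then the density is in $L^p$ for some $p>1$.
\end{theorem}

The proof is quantitative at all scales, and this gives access to the level sets.

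\begin{theorem}[Dimension of level sets]\label{thm:level}
If $t$ is tame, then for almost every $x$ the set
$\{y\in\T:\Phi(u(y))=\Phi(u(x))\}$ has Hausdorff dimension $1/2$.
\end{theorem}

By Theorem~\ref{thm:density}, the levels in Theorem~\ref{thm:level} fill a set of positive Lebesgue measure. Marstrand's slicing theorem \cite[Thm.~5.8]{F} and the H\"older continuity of $u$ then show, as a by-product, that the graph of $\Phi\circ u$ has Hausdorff dimension $3/2$. One cannot argue in the opposite direction, since dimension does not distinguish an absolutely continuous measure from a singular measure of dimension $1$.

Some condition on $t$ beyond irrationality is necessary.

\begin{theorem}[Singular distributions]\label{thm:singular}
If $g$ is a step function and there are fractions $a/q$ with $q^4|t-a/q|\to0$, then the value distribution of $\re u$ is singular.
\end{theorem}

The times in Theorem~\ref{thm:singular} form a residual set, so measure and category give opposite answers. On the other hand, our positive results survive a nonlinear perturbation.

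\begin{theorem}[The cubic equation]\label{thm:nls}
Theorems~\ref{thm:density} and~\ref{thm:level}, apart from the assertion about $L^p$, remain true when $u$ is replaced by the solution of
\[ 2\pi iv_t+v_{xx}+|v|^2v=0,\qquad v(0,\cdot)=g. \]
\end{theorem}

The difficulty is that $u$ is a single function, with no parameter over which to average. We obtain two parameters from Galilean invariance. It shows that every short arc of the plane curve $x\mapsto u(x)$ reappears elsewhere on the curve, rotated and bent. This is the Heisenberg symmetry of theta functions, which also underlies the theta process of Cellarosi and Marklof \cite{CM}. Bending pulls apart most near self-intersections of an arc. Hence any power bound for their frequency improves itself, until the exponent exceeds $1$. Rotation then turns this bound into absolute continuity, by Kaufman's proof \cite{K} of Marstrand's projection theorem \cite{M}. The use of a projection theorem for one deterministic graph goes back to Ledrappier \cite{L}, and the passage from short ranges of scales to a global conclusion is in the spirit of Hochman and Shmerkin \cite{HS}. The main new step is the self-improvement in Lemma~\ref{lem:improve}.

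\subsection*{Outline of the paper}
Section~\ref{sec:def} defines tame numbers and isolates the rough part $U$ of the solution. In Section~\ref{sec:strips}, we use Weyl sums to show that $U$ spends little time near any straight line. Section~\ref{sec:galilei} turns Galilean invariance into an averaging formula. Section~\ref{sec:returns} contains the estimate for near self-intersections. The four theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:open} lists some cases that our method does not reach.

\section{Definitions}\label{sec:def}

We write $|E|$ for Lebesgue measure and $\|x\|$ for the distance from $x$ to $\Z$. Implied constants may depend on $g$, $t$, and fixed auxiliary functions and exponents.

\subsection{Tame numbers}
For irrational $t$ and $X\ge1$, we set
\[ D(X):=\max_{k\ge1}\,\min\Big(\frac Xk,\frac1{X\|kt\|}\Big). \]
Then $D(X)\ge1$ by Dirichlet's theorem, $D(Y)\le\max(X/Y,Y/X)D(X)$, and
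\begin{equation}\label{eq:sep}
\|kt\|\ge\frac1{XD(X)}\qquad\text{when }1\le k<X/D(X).
\end{equation}
We call $t$ \emph{tame} if there is a constant $C_0\ge1$ such that
\begin{equation}\label{eq:tame}
\sum_{N\le n\le M}D(2^n)\le C_0(M-N)+o(M),\qquad M\to\infty,
\end{equation}
uniformly for $0\le N\le M$.

If $t$ is badly approximable, then $D$ is bounded and $t$ is tame. To see that almost every $t$ is tame, let $\Lambda_t:=\{(k,kt-l):k,l\in\Z\}$ and $a:=\operatorname{diag}(1/2,2)$. Then $D(2^n)$ is the reciprocal of the least sup norm of a nonzero vector in $a^n\Lambda_t$. This reciprocal is integrable on the space of unimodular lattices. By Birkhoff's theorem, the analogue of \eqref{eq:tame} holds for almost every lattice. For almost every $t$, it therefore holds for $b\Lambda_t$ with some upper triangular $b$. Since the matrices $a^nba^{-n}$, $n\ge0$, are bounded, it holds for $\Lambda_t$.

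We fix a tame $t$ until Section~\ref{sec:singular}. From \eqref{eq:tame} and \eqref{eq:sep} we get
\begin{equation}\label{eq:dioph}
D(X)\ll\log2X,\qquad\|kt\|\gg k^{-1}(\log2k)^{-2}.
\end{equation}
Put $D_0:=4C_0$, and call an integer $n\ge0$ \emph{good} if $D(2^i)\le D_0(1+|i-n|)^3$ for all $i\ge0$. Applying \eqref{eq:tame} for each value of $i-n$, we find that
\[ \sum_{N\le n\le M}\sum_{i\ge0}\frac{D(2^i)}{(1+|i-n|)^3}\le2C_0(M-N)+o(M). \]
Consequently,
\begin{equation}\label{eq:good}
\#\{n\in[N,M]:n\text{ is good}\}\ge\tfrac12(M-N)-o(M).
\end{equation}

\subsection{The function $U$}
Let $g$ have jumps $b_j$ at the points $a_j$, and let $Q$ be a common denominator of these points. The sequence $c_n:=\sum_jb_j\ee(-na_j)$ has period $Q$ and is not identically zero. By \eqref{eq:data}, we have $\widehat g(n)=c_n/(2\pi in)+O(n^{-2})$. We define
\[ U(x):=c_0x+\sum_{n\ne0}\frac{c_n}{2\pi in}\,\ee(nx-n^2t), \]
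so that
\begin{equation}\label{eq:uU}
u-U\in C^{3/4}([0,1]).
\end{equation}
The distribution $U'=\sum_nc_n\ee(nx-n^2t)$ is periodic. Completing the square gives
\begin{equation}\label{eq:galilei}
U'(x+2mt)=\ee(mx+m^2t)\,U'(x),\qquad m\in Q\Z.
\end{equation}

\section{Oscillation of $U$ and the time spent near a line}\label{sec:strips}

\subsection{Upper bounds}
We need the following smooth form of Weyl's inequality.

\begin{lemma}\label{lem:weyl}
Let $\psi\in C^2(\R)$ be supported in $[-1,1]$. For $p\in\{1,2\}$, $X\ge1$, and real $x$,
\[ \sum_n\psi(n/X)\,\ee(nx-pn^2t/2)\ll\|\psi\|_{C^2}D(X)\sqrt X. \]
\end{lemma}
\begin{proof}
Assume that $\|\psi\|_{C^2}=1$. We expand the squared modulus and sum by parts twice for each difference $k$ of the two indices. This gives the bound
$X\sum_{|k|\le2X}(1+X\|pkt\|)^{-2}$.
Split the range of $k$ into $O(D(X))$ blocks of diameter less than $X/(2D(X))$. By \eqref{eq:sep}, the points $pkt$ from one block are $1/(XD(X))$-separated modulo $1$. Each block therefore contributes $O(D(X))$ to the last sum.
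\end{proof}

Decompose $U-c_0x=\sum_iU_i$ by a smooth dyadic partition of the frequencies. Lemma~\ref{lem:weyl} gives $|U_i|\ll2^{-i/2}D(2^i)$ and $|U_i'|\ll2^{i/2}D(2^i)$. Summing and using \eqref{eq:dioph}, we get
\begin{equation}\label{eq:holder}
|U(x+y)-U(x)|\ll|y|^{1/2}\log(2/|y|),\qquad0<|y|\le1.
\end{equation}
If $n$ is good and $\ell=2^{-n}$, then the logarithm may be replaced by $(1+|\log(|y|/\ell)|)^3$. In that case we have
\begin{equation}\label{eq:goodholder}
|U(x+\ell y)-U(x)|\ll\sqrt\ell\,(|y|^{1/3}+|y|),\qquad x,y\in\R.
\end{equation}

\subsection{Lower bounds}
At good scales, every arc is wide in every direction.

\begin{lemma}\label{lem:width}
There are $b,B>0$ with the following property. If $n$ is good and sufficiently large, $\ell=2^{-n}$, and $|\omega|=1$, then $F:=\re(\omega U)$ has oscillation at least $b\sqrt\ell$ on every interval $[x_0-B\ell,x_0+B\ell]$.
\end{lemma}
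\begin{proof}
Put $X=2^n$, $H=X/(5QD_0)$, and $N=AX$, where $A\ge2$ will be chosen below. Fix a nonzero real smooth function $\psi$ supported in $(1/2,1)$, and a Schwartz function $\varphi\ge0$ with $\widehat\varphi(0)=1$ and $\widehat\varphi$ supported in $[-1,1]$. The Fourier coefficients of $2F'$ are $\alpha_k+\alpha_k^*$, where
\[ \alpha_k=\omega c_k\ee(-k^2t),\qquad\alpha_k^*=\overline{\omega c_{-k}}\,\ee(k^2t). \]
Set $P(x):=\sum_k\psi(k/N)(\alpha_k+\alpha_k^*)\ee(kx)$. The integral $\int|P(x)|^2H\varphi(H(x-x_0))\,dx$ equals
\begin{equation}\label{eq:local}
\sum_{k,k'}\psi\Big(\frac kN\Big)\psi\Big(\frac{k'}N\Big)\widehat\varphi\Big(\frac{k'-k}H\Big)\ee((k-k')x_0)\,(\alpha_k+\alpha_k^*)\overline{(\alpha_{k'}+\alpha_{k'}^*)}.
\end{equation}

Consider first the products $\alpha_k\overline{\alpha_{k'}}$ and $\alpha_k^*\overline{\alpha_{k'}^*}$. Those with $k=k'$ contribute at least $cN$, with $c>0$ independent of $A$. For fixed $j=k-k'\ne0$, we split $k'$ into residue classes modulo $Q$ and sum by parts twice. The result is $O(N^{-1}\|2Qjt\|^{-2})$. By \eqref{eq:sep}, the points $2Qjt$, $|j|\le H$, are $1/(XD_0)$-separated. Hence these terms add up to $O(N/A^2)$.

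In the mixed products we put $j=k-k'$ and $m=k+k'$. Up to conjugation, the quadratic phase is $\ee(-(j^2+m^2)t/2)$. The coefficient, including the condition $j\equiv m\pmod2$, has period $2Q$ in each variable and is thus a finite combination of linear phases. The weight is a smooth function of $(j/H,m/N)$ with uniformly bounded derivatives, supported where $|j|\le H$ and $|m|\le2N$. We separate the variables by Fourier inversion and apply Lemma~\ref{lem:weyl} to each of them. This bounds the mixed terms by
\[ D(2H)D(4N)\sqrt{HN}\ll NA^{-1/2}\log^3A. \]

We now fix $A$ so large that \eqref{eq:local} is at least $cN/2$. Since $P\ll\sqrt N$ by Lemma~\ref{lem:weyl}, there is a point $x=x_0+O(\ell)$ with $|P(x)|\gg\sqrt N$. If $\widehat K=\psi$, then
\[ P(x)=2N\int_{\R}\big(F(x-y/N)-F(x)\big)K'(y)\,dy. \]
By \eqref{eq:goodholder}, the range $|y|>B_1$ contributes at most $|P(x)|/2$ if the constant $B_1$ is large enough. So $|F(x-y/N)-F(x)|\gg N^{-1/2}\gg\sqrt\ell$ for some $|y|\le B_1$.
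\end{proof}

\begin{lemma}\label{lem:strip}
There is $\sigma\in(0,1/2]$ such that, for every $\eps>0$, every interval $I$ of length $h\le1$, every straight line $L\subset\C$, and every $\delta>0$,
\[ \big|\{x\in I:\operatorname{dist}(U(x),L)\le\delta\sqrt h\}\big|\ll_\eps h^{1-\eps}\delta^\sigma. \]
\end{lemma}
\begin{proof}
We may assume that $\delta\le1$. The set in question is $E=\{x\in I:|F(x)-z|\le\delta\sqrt h\}$ for some real $z$ and some $F=\re(\omega U)$. Fix a large integer $R$, and let $n$ be a large good integer with
\begin{equation}\label{eq:range}
2^{R-n}\le h,\qquad\delta\sqrt h\le b2^{-n/2}/8.
\end{equation}
By Lemma~\ref{lem:width}, every dyadic interval of length $2^{R-n}$ contains a point where $|F-z|\ge b2^{-n/2}/2$. By \eqref{eq:goodholder}, it then contains a dyadic interval of length $2^{-R-n}$ that misses $E$.

According to \eqref{eq:good}, the number $\nu$ of such $n$ satisfies
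\[ \nu\ge\log_2(1/\delta)-\eps\log_2(1/(\delta^2h))-O_\eps(1). \]
We use every $2R$th of them, in increasing order, and obtain $|E|\le3h(1-4^{-R})^{\nu/(2R)}$. The lemma follows.
\end{proof}

\section{An averaging formula}\label{sec:galilei}

For small $h>0$ we consider the rescaled arcs
\[ W_x(y):=\frac{U(x+hy)-U(x)}{\sqrt h},\qquad y\in[-2,2]. \]
They depend only on $x$ modulo $1$, and $\|W_x\|_\infty\ll\log(1/h)$ by \eqref{eq:holder}. For a continuous $W$ with $W(0)=0$, we define the bent arc
\[ B_\xi W(y):=e^{i\xi y}W(y)-i\xi\int_0^ye^{i\xi s}W(s)\,ds. \]
Its distributional derivative is $e^{i\xi y}W'(y)$, so \eqref{eq:galilei} says that
\begin{equation}\label{eq:arcs}
W_{x+2mt}=\ee(mx+m^2t)\,B_{2\pi mh}W_x,\qquad m\in Q\Z.
\end{equation}
For bounded $\xi$ and $\xi'$, we have $\|B_\xi W-B_{\xi'}W\|_\infty\ll|\xi-\xi'|\,\|W\|_\infty$ and
\begin{equation}\label{eq:V}
B_\xi W=W+i\xi V+O(\xi^2\|W\|_\infty),\qquad V(y):=yW(y)-\int_0^yW(s)\,ds.
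\end{equation}

\begin{lemma}\label{lem:average}
Suppose that $\Psi\colon\T\times C([-2,2])\to\R$ satisfies
\[ |\Psi(x,W)-\Psi(x',W')|\le\Lambda\big(\|x-x'\|^{1/3}+\|W-W'\|_\infty\big) \]
for all functions $W,W'$ bounded by $\log^2(1/h)$. Then, uniformly for $0\le\xi\le1$,
\[ \int_\T\Psi(x,W_x)\,dx=\int_{\T^3}\Psi\big(x',\ee(\theta)B_\xi W_x\big)\,dx'\,d\theta\,dx+O(\Lambda h^{1/100}). \]
\end{lemma}
\begin{proof}
Let $m$ run through $M:=\lceil h^{-1/2}\rceil$ consecutive multiples of $Q$ with $2\pi mh=\xi+O(\sqrt h)$. We replace $x$ by $x+2mt$ and use \eqref{eq:arcs}. Up to an acceptable error, the left-hand side becomes
\[ \int_\T\frac1M\sum_mf_x(x+2mt,\,mx+m^2t)\,dx,\qquad f_x(x',\theta):=\Psi\big(x',\ee(\theta)B_\xi W_x\big). \]
The function $f_x$ on $\T^2$ is H\"older continuous with exponent $1/3$ and constant $O(\Lambda\log(1/h))$.

Let $(k_1,k_2)\ne(0,0)$ be integers of modulus at most $R:=\lfloor M^{1/13}\rfloor$, and let $S$ be the mean over $m$ of $\ee(2k_1mt+k_2(mx+m^2t))$. If $k_2=0$, then $S\ll R^2/M$ by \eqref{eq:dioph}. Otherwise, differencing and \eqref{eq:dioph} give
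\[ |S|^2\ll\frac1M+\frac1{M^2}\sum_{1\le j\le M}\frac1{\|2Q^2k_2jt\|}\ll\frac{R\log^3M}M. \]
In both cases $S\ll R^2M^{-1/3}$, uniformly in $x$. We approximate $f_x$ by its Fej\'er mean of order $R$. This shows that its average over $m$ differs from its integral by
\[ \ll\Lambda\log(1/h)\,(R^{-1/3}+R^4M^{-1/3})\ll\Lambda h^{1/78}\log(1/h).\qedhere \]
\end{proof}

\section{Near self-intersections}\label{sec:returns}

Put $\beta:=10^{-3}$ and
\[ \rho(x;h,r):=h^{-1}\big|\{x':|x'-x|\le h,\ |U(x')-U(x)|\le r\sqrt h\}\big|. \]
We say that $d>0$ is \emph{admissible} if for every $\eps>0$ there is $\eta>0$ such that, for all small $h$ and all $x\in\T$ outside a set of measure $O(h^\eta)$,
\begin{equation}\label{eq:adm}
\rho(x;h,r)\le h^{-\eps}r^d\qquad\text{for all }r\ge h^\beta.
\end{equation}
Since $\rho\le2$, every positive number smaller than an admissible number is admissible. Lemma~\ref{lem:strip} shows that $\sigma$ is admissible.

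\begin{lemma}\label{lem:improve}
If $d$ is admissible and $\sigma\le d\le1$, then $d':=d+\sigma/12$ is admissible.
\end{lemma}

Finitely many applications of the lemma give the estimate that we need.

\begin{corollary}\label{cor:beyond}
The number $d_0:=1+\sigma/12$ is admissible.
\end{corollary}

The rest of this section is the proof of Lemma~\ref{lem:improve}.

\subsection{Preparations}
The function $\rho$ is bounded and increasing in $r$, so we may restrict attention to $O(\log(1/h))$ dyadic values of $r$. It therefore suffices to show that for every small $\eps>0$ there is $\eta>0$ with
\begin{equation}\label{eq:goal}
\big|\{x\in\T:\rho(x;h,r)\ge\kappa\}\big|\ll h^\eta,\qquad\kappa:=h^{-\eps}r^{d'},
\end{equation}
uniformly for $h^\beta\le r\le h^\eps$. We set
\[ q:=r^{1/12},\qquad\tau:=q^7. \]
Let $\eps_1>0$ be small in terms of $\eps$. We write $A\lesssim B$ for $A\ll h^{-C\eps_1}B$, where $C$ is an absolute constant.

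Let $\mathcal G\subset\T$ be the set where \eqref{eq:adm} holds, with $\eps_1$ in place of $\eps$, for each of the lengths $4h$, $qh$, and $q^4h$. Then $|\T\setminus\mathcal G|\ll h^{\eta_1}$ for some $\eta_1>0$. Fix $x$, and put
\[ W:=W_x,\qquad G=G_x:=\{y\in[-2,2]:x+hy\in\mathcal G\}. \]
By the definition of $\mathcal G$, by \eqref{eq:holder}, and by Lemma~\ref{lem:strip}, respectively, we have the following.
\begin{itemize}
\item[(a)] If $y\in G$, $\lambda\in\{4,q,q^4\}$, and $s\ge r$, then
\[ |\{y':|y'-y|\le\lambda,\ |W(y')-W(y)|\le s\}|\lesssim\lambda(s/\sqrt\lambda)^d. \]
\item[(b)] If $r^2\le\lambda\le4$, then $W$ has oscillation $\lesssim\sqrt\lambda$ on intervals of length at most $\lambda$. The same is true of the function $V$ in \eqref{eq:V}.
\item[(c)] If $r\le s\le1$, then in an interval of length at most $s^2$, the points at which $W$ is within distance $\lesssim r$ of a given line have measure $\lesssim s^2(r/s)^\sigma$.
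\end{itemize}
For a pair $(y,y')$ we write $\Delta W:=W(y')-W(y)$, and likewise for other functions.

\subsection{Pairs that bending does not separate}
We claim that
\begin{equation}\label{eq:slow}
\big|\{(y,y')\in G^2:|\Delta W|\le s,\ |\Delta V|\le q^4\}\big|\lesssim q^\sigma s^d,\qquad r\le s\le q^4.
\end{equation}
By (a) with $\lambda=q$, the pairs with $|y-y'|\le q$ contribute $\lesssim q^{1-d/2}s^d\le q^\sigma s^d$.

For the remaining pairs we use the identity
\[ \Delta V=(y'-y)W(y)+y'\Delta W-\int_y^{y'}W. \]
It shows that
\begin{equation}\label{eq:mean}
\Big|W(y)-\frac1{y'-y}\int_y^{y'}W\Big|\le3q^3.
\end{equation}
The point is that the mean value in \eqref{eq:mean} is much smoother than $W$ itself. Partition $[-2,2]$ into intervals with lengths between $q^4/2$ and $q^4$. Let $I$ and $I'$ be two of these intervals such that $I\times I'$ contains one of the remaining pairs. The mean value varies by $\lesssim q^3$ on $I\times I'$. Hence the values $W(y)$ at all $y\in I$ that occur in such a pair are within $\lesssim q^3$ of each other. By (a) with $\lambda=q^4$, centered at one of them, these $y$ have measure $\lesssim q^{4+d}$. For each $y$, the corresponding points $y'\in I'$ have measure $\lesssim q^4(s/q^2)^d$ in the same way.

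It remains to count the pairs of intervals. Given $I$, pick $y_0\in I\cap G$. By (b), we have $|W-W(y_0)|\lesssim q^2$ on all of $I'$. By (a) with $\lambda=4$, there are thus $\lesssim q^{2d-4}$ choices of $I'$. The total contribution is
\[ \lesssim q^{-4}\cdot q^{2d-4}\cdot q^{4+d}\cdot q^{4-2d}s^d=q^ds^d, \]
and \eqref{eq:slow} follows because $d\ge\sigma$.

\subsection{Averaging over bent arcs}
We next prove that
\begin{equation}\label{eq:pairs}
\frac1\tau\int_0^\tau\Pi(\xi)\,d\xi\lesssim q^\sigma r^d=r^{d'},\qquad\Pi(\xi):=\big|\{(y,y')\in G^2:|\Delta B_\xi W|\le2r\}\big|.
\end{equation}
We have $\tau^2\|W\|_\infty=o(r)$. So by \eqref{eq:V}, a pair counted by $\Pi(\xi)$ satisfies
\begin{equation}\label{eq:collide}
|\Delta W+i\xi\Delta V|\le3r.
\end{equation}
Consider the pairs in $G^2$ for which \eqref{eq:collide} holds with some $\xi\in[0,\tau]$. We classify them by the least $s=2^jr$ such that $3r+\tau|\Delta V|\le s$. There are $O(\log(1/h))$ classes, and $s\ll\tau\log(1/h)$. A pair of class $s$ has $|\Delta W|\le s$, and it satisfies \eqref{eq:collide} for a proportion $O(r/s)$ of the parameters $\xi$.

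If $s\le q^{11}$, then $|\Delta V|\le s/\tau\le q^4$. By \eqref{eq:slow}, the class contributes $\lesssim(r/s)q^\sigma s^d\le q^\sigma r^d$.

If $s>q^{11}$, we fix $y\in G$ and partition $[-2,2]$ into intervals $I'$ with lengths between $s^2/2$ and $s^2$. By (a) and (b), the intervals that contain some $y'$ with $(y,y')$ in the class have total length $\lesssim s^d$. On one such interval, $\Delta V$ varies by $\lesssim s$, and $\tau s\lesssim\tau^2\le r$. Hence \eqref{eq:collide} forces $W(y')$ to lie within $\lesssim r$ of a line through $W(y)$ that depends only on $y$ and $I'$. By (c), this happens for a proportion $\lesssim(r/s)^\sigma$ of $I'$. The class therefore contributes
\[ \lesssim\frac rs\,s^d\Big(\frac rs\Big)^\sigma\le r^d\Big(\frac rs\Big)^\sigma\le q^\sigma r^d. \]
This proves \eqref{eq:pairs}.

\subsection{Return to the original arcs}
Let $\chi(z):=\max(0,\min(1,2-|z|/r))$ and
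\[ \Psi(W):=\int_{-2}^2\min\Big(1,\ \frac1\kappa\int_{-2}^2\chi\big(W(y')-W(y)\big)\,dy'\Big)\,dy. \]
This functional is invariant under rotations of $W$. Its Lipschitz constant is $O(1/(\kappa r))$, which is $O(h^{-3\beta})$.

Let $\mu$ and $\mu_G$ be the images under $B_\xi W_x$ of Lebesgue measure on $[-2,2]$ and on $G_x$. Tile the plane by squares $S$ of side $r$, and let $S^*$ be the concentric squares of side $5r$. Then $\sum_S\mu(S^*)\ll1$ and $\sum_S\mu_G(S)^2\le\Pi(\xi)$. By the Cauchy--Schwarz inequality and the bound $\min(1,a)^2\le a$,
\begin{align*}
\Psi(B_\xi W_x)&\le|[-2,2]\setminus G_x|+\sum_S\mu_G(S)\min\big(1,\mu(S^*)/\kappa\big)\\
&\ll|[-2,2]\setminus G_x|+(\Pi(\xi)/\kappa)^{1/2}.
\end{align*}
We average over $x\in\T$ and $\xi\in[0,\tau]$. Lemma~\ref{lem:average} and \eqref{eq:pairs} give
\[ \int_\T\Psi(W_x)\,dx\ll h^{\eta_1}+h^{(\eps-C\eps_1)/2}+h^{1/100-3\beta}. \]
The right-hand side is $O(h^\eta)$ for some $\eta>0$ if $\eps_1$ is small enough. Finally, the integrand defining $\Psi(W_x)$ equals $1$ whenever $|y|\le1$ and $\rho(x+hy;h,r)\ge\kappa$. So the left-hand side is at least twice the measure in \eqref{eq:goal}. This completes the proof of Lemma~\ref{lem:improve}. \qed

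\section{Local times and level sets}\label{sec:proofs}

Let $J$ be a compact interval of length at most $1/2$. We consider functions $F\colon J\to\R$ such that
\begin{equation}\label{eq:F}
F(x')-F(x)=\re\big(\gamma(x)(U(x')-U(x))\big)+O(|x'-x|^{3/4}),
\end{equation}
where $\gamma\in C^{1/3}(J)$ has no zeros. We extend $\gamma$ to a function in $C^{1/3}(\T)$ without zeros. For an interval $I\subset J$, let $\nu_I$ be the image under $F$ of Lebesgue measure on $I$. Constants may now depend on $J$, $F$, and $\gamma$.

\subsection{Littlewood--Paley pieces of the value distribution}
Fix a Schwartz function $\varphi$ such that $\widehat\varphi=1$ on $[-1,1]$ and $\widehat\varphi=0$ outside $[-2,2]$. We write $\varphi_\delta(z):=\delta^{-1}\varphi(z/\delta)$ and $\psi_\delta:=\varphi_{\delta/2}-\varphi_\delta$. Thus $\widehat{\psi_\delta}(\lambda)$ vanishes unless $1\le\delta|\lambda|\le4$.

\begin{lemma}\label{lem:LP}
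For every $\eps>0$ there is $\eta>0$ with the following property. If $J$ is partitioned into intervals $I$ of length $H$ and $0<\delta\le H^{1/2+\eps}$, then
\[ \sum_I\|\nu_I*\psi_\delta\|_{L^1(\R)}\ll\delta^\eta. \]
\end{lemma}
\begin{proof}
We may assume that $\delta$ is small. Let $\alpha:=\min(\eps/2,\beta)$, define $h$ by $\delta=h^{1/2+\alpha}$, and put $r:=h^\alpha$. Set
\[ \Psi(x,W):=\int_\R\Big|\int_0^1\psi_r\big(z-\re(\gamma(x)W(y))\big)\,dy\Big|\,dz. \]
We first show that
\begin{equation}\label{eq:flat}
\int_\T\Psi(x,W_x)\,dx\ll h^{\eta_1}\qquad\text{for some }\eta_1>0.
\end{equation}
Lemma~\ref{lem:average} applies with $\xi=0$ and $\Lambda\ll h^{-2\beta}$. It is therefore enough to bound the mean of $\Psi(x',\ee(\theta)W_x)$.

Let $G$ be the set of $y\in[0,1]$ for which \eqref{eq:adm} holds at $x+hy$, with exponent $d_0$ and with $\eps_1:=\alpha(d_0-1)/4$ in place of $\eps$. By Corollary~\ref{cor:beyond}, the mean over $x$ of $|[0,1]\setminus G|$ is bounded by a positive power of $h$. We are left with the $L^1$ norm of
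\[ f_\theta(z):=\int_G\psi_r\big(z-\re(\ee(\theta)\gamma(x')W_x(y))\big)\,dy. \]
Put $T(\zeta):=\int_G\ee(-\re(\zeta W_x(y)))\,dy$ for $\zeta\in\C$, and let $dA$ denote area measure. We use Plancherel's identity and polar coordinates, and then majorize by a Gaussian:
\begin{align*}
\int_0^1\|f_\theta\|_2^2\,d\theta&=\int_0^1\!\!\int_\R|\widehat{\psi_r}(\lambda)|^2\,|T(\lambda\ee(\theta)\gamma(x'))|^2\,d\lambda\,d\theta\ll r\int_\C|T(\zeta)|^2e^{-\pi r^2|\zeta|^2}\,dA(\zeta)\\
&=\frac1r\int_G\int_Ge^{-\pi|W_x(y')-W_x(y)|^2/r^2}\,dy'\,dy\ll h^{-\eps_1}r^{d_0-1}=h^{3\eps_1}.
\end{align*}
The last inequality is \eqref{eq:adm} for the radii $2^jr$, $j\ge0$. Since $\|W_x\|_\infty\ll\log(1/h)$ and $\psi_1$ decays rapidly, we have $\|f_\theta\|_1\ll\sqrt{\log(1/h)}\,\|f_\theta\|_2+r$. This proves \eqref{eq:flat}.

If $[x,x+h]\subset J$, then \eqref{eq:F} and the relation $\delta=r\sqrt h$ give
\[ h^{-1}\|\nu_{[x,x+h]}*\psi_\delta\|_1=\Psi(x,W_x)+O(h^{1/4}/r). \]
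Moreover, $\nu_I$ differs by a measure of mass at most $h$ from $h^{-1}\int\nu_{[x,x+h]}\,dx$, where we integrate over those $x$ for which $[x,x+h]\subset I$. The sum in the lemma is therefore
\[ \ll h^{\eta_1}+h^{1/4}/r+h/H. \]
Since $H\ge h^{(1+2\alpha)/(1+4\alpha)}$, each term is bounded by a positive power of $\delta$.
\end{proof}

\begin{lemma}\label{lem:F}
The measure $\nu_J$ has a density in $L^p$ for some $p>1$. If $E\subset J$ is a Borel set, then for almost every $x\in E$, the set $E\cap F^{-1}(F(x))$ has Hausdorff dimension at least $1/2$.
\end{lemma}
\begin{proof}
In the sense of distributions,
\begin{equation}\label{eq:expand}
\nu_I=\nu_I*\varphi_\delta+\sum_{j\ge0}\nu_I*\psi_{2^{-j}\delta}.
\end{equation}
We have $\|\nu_J*\psi_\delta\|_1\ll\delta^\eta$ by Lemma~\ref{lem:LP}, and trivially $\|\nu_J*\psi_\delta\|_\infty\ll1/\delta$. Hence the series for $\nu_J$ converges in $L^p$ when $p>1$ is close to $1$. In particular, every $\nu_I$ has a density $L_I$.

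Partition $J$ into $2^n$ intervals of length $H=2^{-n}|J|$, and let $I_n(x)$ be the one containing $x$. We use \eqref{eq:expand} with $\delta=H^{1/2+\eps}$. The first term is bounded by $T_n:=\|\varphi\|_\infty H^{1/2-\eps}$. The sum $R_I$ of the other terms satisfies $\sum_I\|R_I\|_1\ll\delta^\eta$ by Lemma~\ref{lem:LP}. Since $L_I\le2|R_I|$ wherever $L_I>2T_n$, we get
\[ \big|\{x\in J:L_{I_n(x)}(F(x))>2T_n\}\big|=\sum_I\int_{L_I>2T_n}L_I(z)\,dz\ll2^{-n\eta/2}. \]
By the Borel--Cantelli lemma, almost every $x$ satisfies $L_{I_n(x)}(F(x))\le2T_n$ for all large $n$.

Disintegrate Lebesgue measure on $J$ as $\int\mu_z\,dz$, where $\mu_z$ is carried by $F^{-1}(z)$. For almost every $z$, we have $\mu_z(I)=L_I(z)$ for all our intervals $I$. Thus, for almost every $z$,
\[ \mu_z(I_n(x))\ll2^{-n(1/2-\eps)} \]
for $\mu_z$-almost every $x$ and all large $n$. We let $\eps\to0$ along a sequence. The mass distribution principle then shows that every set of positive $\mu_z$ measure has dimension at least $1/2$. It remains to note that $\mu_{F(x)}(E)>0$ for almost every $x\in E$.
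\end{proof}

\subsection{Proofs of Theorems \ref{thm:density}, \ref{thm:level}, and \ref{thm:nls}}

\begin{proof}[Proof of Theorems~\ref{thm:density} and~\ref{thm:level}]
We treat any function $f=\omega U+w$ on $[0,1]$ with $|\omega|=1$ and $w\in C^{3/4}$. By \eqref{eq:uU}, this includes $u$. Suppose that $f(J)$ contains no critical point of $\Phi$. Then Taylor's formula and \eqref{eq:holder} show that $F=\Phi\circ f$ satisfies \eqref{eq:F} with $\gamma=2\omega\,(\partial_z\Phi)\circ f$. If $\Phi$ has no critical points, then Lemma~\ref{lem:F} gives Theorem~\ref{thm:density} at once.

In particular, the value distribution of $\re f$ has no atoms. For general $\Phi$, the points that $f$ maps to critical points therefore form a closed null set. Its complement is a countable union of intervals $J$ to which Lemma~\ref{lem:F} applies. This gives absolute continuity. It also gives the lower bound in Theorem~\ref{thm:level}, in the stronger form of Lemma~\ref{lem:F} involving a Borel set $E$.

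For the upper bound, let $N_n(z)$ be the number of dyadic intervals of length $2^{-n}$ that meet $F^{-1}(z)$. Since $F$ is H\"older continuous with every exponent less than $1/2$, we have $\int N_n(z)\,dz\ll2^{n(1/2+\eps)}$ for every $\eps>0$. Hence, for almost every $z$, we have $N_n(z)\le2^{n(1/2+2\eps)}$ for all large $n$. By absolute continuity, this holds for $z=F(x)$ with almost every $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nls}]
We use the smoothing theorem of Erdo\u{g}an and Tzirakis \cite[Thm.~2]{ET}. After rescaling, it says that if $g\in H^s(\T)$ with $s>0$, then there is a real constant $P$ such that
\[ w:=v(t,\cdot)-e^{iPt}u(t,\cdot)\in H^{s+a}(\T) \]
for all $t$ and all $a<\min(2s,1/2)$. Our datum is in $H^s$ for every $s<1/2$, so $w\in H^s$ for every $s<1$. In particular, $v(t,\cdot)$ is H\"older continuous with every exponent less than $1/2$.

Let $w=\sum_{j\ge0}w_j$ be the dyadic frequency decomposition, and put
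\[ M(x):=\sum_j2^{3j/4}\sup_{|x'-x|\le2^{-j}}\big(|w_j(x')|+2^{-j}|w_j'(x')|\big). \]
The $j$th supremum has $L^2$ norm $O(\|w_j\|_2)=O(2^{-7j/8})$, so $M$ is finite almost everywhere. Splitting the sum for $w$ at $2^{-j}=|x-x'|$, we get
\[ |w(x')-w(x)|\ll|x'-x|^{3/4}\big(M(x)+M(x')\big). \]
Hence the restriction of $w$ to $E_k:=\{M\le k\}$ extends to a function in $C^{3/4}$. On $E_k$, the solution $v(t,\cdot)$ thus agrees with a function $f$ of the kind treated in the preceding proof. The sets $E_k$ exhaust $\T$ up to a null set, which gives absolute continuity and the lower bound for the level sets. The upper bound follows as before.
\end{proof}

\subsection{Proof of Theorem \ref{thm:singular}}\label{sec:singular}
Put $\delta:=|t-a/q|$ and $\epsilon_q:=q^4\delta$. The multiplier $\ee(-n^2a/q)$ has period $q$, so $u(a/q,\cdot)$ is a linear combination of $q$ translates of $g$. It is therefore a step function with $O(q)$ values. This settles the case $\delta=0$. Otherwise,
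\[ \|u(t,\cdot)-u(a/q,\cdot)\|_2^2\ll\sum_{n\ne0}n^{-2}\min(1,n^4\delta^2)\ll\delta^{1/2}. \]
By Chebyshev's inequality, the two functions differ by at most $\epsilon_q^{1/8}/q$ outside a set of measure $O(\epsilon_q^{1/4})$. So the value distribution of $\re u(t,\cdot)$ gives mass $1-O(\epsilon_q^{1/4})$ to a set of length $O(\epsilon_q^{1/8})$. Since $\epsilon_q\to0$, its absolutely continuous part vanishes. \qed

\section{Open questions}\label{sec:open}

Our argument discards a small exceptional set of arcs at every scale. For this reason it gives little control of the local time at any one level.

\begin{question}
Is the local time of $\re u$ continuous when $t$ is badly approximable? Is it positive almost everywhere on the range of $\re u$?
\end{question}

There is also a gap between the times covered by Theorems~\ref{thm:density} and~\ref{thm:singular}.

\begin{question}
Which Diophantine condition on $t$ characterizes absolute continuity?
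\end{question}

Finally, the proof depends on the exact identity \eqref{eq:galilei}. For jumps at irrational points this identity holds only approximately, and for the Airy equation we know of no substitute. We have not proved anything in these two cases.

\begin{question}
Does Theorem~\ref{thm:density} hold at almost every time for every nonconstant step function, and for the dispersion relation $n^3$ in place of $n^2$?
\end{question}

\end{document}
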